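# A Polynomial-Time No-Regret Procedure for Forgiving Correlated Equilibria

Claude

*Autonomous unpublished manuscript*

## Abstract

H. Zhang (2022) gave an uncoupled procedure that converges to the set of forgiving correlated equilibria, without a polynomial bound on the time it takes. We give a procedure that drives every defining inequality of this set to zero in polynomial time, and whose guarantee holds against arbitrary opponents. Suppose a player has $N$ infoset–action pairs and moves at most $D$ times. After any signal history that she has visited $n$ times, her total regret against all deviation plans is $\tilde O(DN^{3/2}\sqrt n)$. Joint play is therefore within $\varepsilon$ of satisfying every inequality after $\tilde O(D^2N^3/\varepsilon^2)$ timesteps, each of polynomial cost. A variation for players who see only their own moves and realized payoffs converges at rate $\mathrm{poly}(N)\,T^{-1/3}$, up to logarithms. We show that both exponents of the horizon $T$ are optimal.

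## 1 Introduction

In normal-form games, minimizing internal regret leads to correlated equilibria (Hart and Mas-Colell, 2000). Good internal regret minimizers have two attractive properties. They are fast, and they protect each player no matter what the others do. For extensive-form games, Celli et al. (2020) and Farina et al. (2022) obtain both properties for the extensive-form correlated equilibrium of von Stengel and Forges (2008), where a player who disobeys receives no more advice.

The forgiving correlated equilibrium of H. Zhang (2022) asks for more. Advice continues after any number of deviations, and it must remain worth following. Zhang's main theorem is that an uncoupled procedure converges to the set of these equilibria. The argument controls one-shot deviations, and a deviation plan can add up one-shot gains from exponentially many signal histories. It therefore yields no polynomial rate.

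Morrill et al. (2021) study the same concept under the name behavioral correlated equilibrium. Their regret bound is exponential in the depth of the game. Song, Mei and Bai (2022) handle plans with $K$ deviations in a number of timesteps exponential in $K$. B. H. Zhang and Sandholm (2024) compute an equilibrium in polynomial time, but they choose off-path advice in hindsight, which a learner cannot do. General swap regret minimizers need $N^{\tilde O(1/\varepsilon)}$ timesteps (Dagan et al., 2024; Peng and Rubinstein, 2024), and no polynomial bound is possible for swap regret (Daskalakis et al., 2024).

We show that both properties can be had for Zhang's inequalities, with no restriction on the deviation plans. The guarantee is conditional: after any signal history visited $n$ times, the average gain from deviating on those visits is $\tilde O(DN^{3/2}/\sqrt n)$ (Theorem 5.1). Section 6 removes the need for counterfactual feedback.

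The idea is to bias advice slightly toward actions with large subtrees. A plan that only deviates into smaller subtrees has a short description, so such plans can be learned directly. The bias makes every deviation into a larger subtree pay a toll. We show that the tolls outweigh what a complicated plan can gain from the extra advice it sees.

The other ingredients are known. Ordering subtrees by size is the idea behind heavy-path decompositions (Sleator and Tarjan, 1983). We turn weights on deviations into play through a fixed point, as in Gordon, Greenwald and Marks (2008) and Farina et al. (2022). The weights combine time selection (Blum and Mansour, 2007) with a mixture of learning rates (Koolen and van Erven, 2015), and they factor over a tree as in Bai et al. (2022).

Two limitations should be stated. We do not determine the optimal powers of $N$ and $D$. Also, we measure error by the worst signal history, as Zhang's inequalities do, whereas B. H. Zhang and Sandholm sum it over the histories at an infoset. Our bound on that sum depends on how many histories occur and need not be polynomial (Section 5.4).

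## 2 Notation

Fix one player in a finite game of perfect recall with payoffs in $[0,1]$. At timestep $t$ she draws a pure strategy $s^t$. Her opponents may react to everything before $t$, but not to her draws at $t$.

All infosets below are hers. A *sequence* is a pair $(I,a)$ with $a\in A(I)$, and $Succ(I,a)$ is the set of infosets at which she can next move. Let $N$ be the number of sequences and $D$ the largest number of her infosets on a path.

Let $p^t(I)$ be the probability that $I$ is reached at timestep $t$ if she plays toward it. Without chance moves this is Zhang's reachability indicator. Let $\ell^t(I,a)$ be the sum of her payoffs over terminal nodes where $(I,a)$ is her last move, each weighted by the probability that chance and her opponents play toward it. The counterfactual utility of a strategy $s$ is

$$u^t(I,s)=\ell^t(I,s(I))+\sum_{I'\in Succ(I,s(I))}u^t(I',s).\tag{1}$$

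The only facts we use about $p^t$ are

$$0\le u^t(I,s)\le p^t(I)\le1,\qquad p^t(I')\le p^t(I)\ \text{ for } I' \text{ below } I.\tag{2}$$

Until Section 6 she observes $p^t$ and $\ell^t$ after each timestep. By (1), this is the information that Zhang's procedure uses.

The *signal history* $S(s,I)$ lists the actions that $s$ recommends at the ancestors of $I$ and at $I$ itself. A history $\sigma$ is always tagged with its infoset $I_\sigma$, and $a_\sigma$ denotes its last entry. It *occurs* at timestep $t$ if $S(s^t,I_\sigma)=\sigma$, and $\chi^t(\sigma)$ is the indicator of this event. Its number of *visits* is

$$n^T(\sigma)=\sum_{t\le T}p^t(\sigma),\qquad\text{where } p^t(\sigma)=\chi^t(\sigma)\,p^t(I_\sigma).$$

A *deviation plan* $d$ assigns an action in $A(I_\sigma)$ to every history $\sigma$. It turns a recommendation $s$ into the strategy $d[s]:I\mapsto d(S(s,I))$. Its gain at $\sigma$ is

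$$\Delta^t(\sigma,d)=\chi^t(\sigma)\big(u^t(I_\sigma,d[s^t])-u^t(I_\sigma,s^t)\big).$$

By (2), $|\Delta^t(\sigma,d)|\le p^t(\sigma)$.

## 3 Approximate Forgiving Correlated Equilibria

**Definition 3.1 (Forgiving Regret).**
$$G^T(\sigma)=\max_d\sum_{t\le T}\Delta^t(\sigma,d).$$

Let $h^T$ be the empirical distribution of strategy profiles. Its *gap* $\Gamma(h^T)$ is the maximum of $G^T(\sigma)/T$ over players and histories. For a general distribution $h$, define $\Gamma(h)$ by replacing the time average with an expectation under $h$.

This is exactly the left side of the inequality that defines forgiving correlated equilibria in H. Zhang (2022, Section 3.4). The equilibria are the zeros of $\Gamma$. Since $\Gamma$ is continuous on a compact simplex, $\Gamma(h^T)\to0$ implies that the distance from $h^T$ to the set of equilibria tends to zero.

Small one-shot regrets do not give a small gap. Suppose a player chooses $D-1$ times between stopping, which pays $0$, and continuing. She then makes a final choice between payoffs $0$ and $1$. Recommend the first $D-1$ actions uniformly at random, and recommend the bad final action. No one-shot deviation at any history gains more than $2^{-(D-1)}$, yet the gap is at least $1/2$.

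## 4 From Global to Descending Regrets

### 4.1 Departures and Descending Plans

Histories form a forest. The children of a pair $(\sigma,b)$, with $b\in A(I_\sigma)$, are the histories at infosets in $Succ(I_\sigma,b)$ that begin with $\sigma$. A plan started at $\sigma$ *reaches* $\sigma$. Whenever it reaches $\tau$, it also reaches all children of $(\tau,d(\tau))$.

A *departure* is a pair $e=(\sigma_e,b)$ with $b\ne a_{\sigma_e}$. We write $I_e$ for its infoset. A *continuation* of $e$ specifies a plan's actions at the histories it reaches after making $e$. We write $\Delta^t(e,d)$ for the gain at $\sigma_e$ from making $e$ and then following $d$.

Let $w(I,a)$ be the number of sequences at or below $(I,a)$, and let $w(I)=\sum_a w(I,a)$. Order each $A(I)$ by nonincreasing $w(I,a)$, breaking ties in a fixed way. We also need the following sizes:

- $v(I,a)=w(I,a)+D$.
- $V(I,a)$ is the sum of $v$ over the sequences at or below $(I,a)$, and $V(I)=\sum_aV(I,a)$.
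- $V$ is the sum of $v$ over all sequences.

Then $2\le v\le2N$ and $V\le2ND$. For $e=(\sigma,b)$, abbreviate $w(e)=w(I_\sigma,b)$ and $v(e)=v(I_\sigma,b)$.

**Definition 4.1 (Descending Continuations).** A departure $(\sigma,b)$ is *upward* if $b$ precedes $a_\sigma$, and *downward* otherwise. Let $\mathcal C(e)$ be the set of continuations of $e$ that make no upward departure after $e$. We call these continuations *descending*.

**Lemma 4.1.** *Each $d\in\mathcal C(e)$ reaches fewer than $w(e)$ histories after $e$. Moreover,*
$$\sum_e\sum_{d\in\mathcal C(e)}N^{-v(e)}\le1.$$

*Proof.* Fix an infoset $I$ and the recommendations at its ancestors. We show by induction from the bottom that there are at most $N^{w(I)}$ descending ways to play from $I$, each reaching at most $w(I)$ histories.

On recommendation $a$, the plan picks one of at most $N$ actions $b$, and $w(I,b)\le w(I,a)$. By induction it then has at most $N^{w(I,b)-1}$ ways to go on, each reaching at most $w(I,b)-1$ further histories. So recommendation $a$ accounts for at most $N^{w(I,a)}$ choices and $w(I,a)$ histories. Multiplying the former and adding the latter over $a$ completes the induction.

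This gives the first claim and $|\mathcal C(e)|\le N^{w(e)-1}$. Each of the $N$ sequences is the target of at most $N^D$ departures, which gives the second claim. ∎

**Lemma 4.2.** *Let $F$ be a set of departures made by a plan $d$ started at $\sigma$, none of which follows another. Let $d'$ obey from $\sigma_f$ onward for each $f\in F$, and agree with $d$ elsewhere. Then*
$$\Delta^t(\sigma,d)=\Delta^t(\sigma,d')+\sum_{f\in F}\Delta^t(f,d).$$

*Proof.* Expand (1) along the reached histories that occur at timestep $t$, stopping at each $\sigma_f$. Before these stops the two plans collect the same terms. At a stop, $d$ collects $u^t(I_f,d[s^t])$ and $d'$ collects $u^t(I_f,s^t)$. ∎

### 4.2 Advisers and Tolls

Recommendations are made by *advisers*. There is a root adviser, and one adviser for each departure. A history is *served* by the adviser of the last departure on the path leading to it, or by the root if there is none. A departure $e$ is served by whoever serves $\sigma_e$.

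The *mass* of an adviser $\mu$ at timestep $t$ is $m^t_\mu=n^{t-1}(\sigma_\mu)$. The root has mass $t-1$. At every timestep, a history served by $\mu$, or by an adviser that follows $\mu$, gains at most as many visits as $\mu$ gains mass.

Fix a function $r$ with $r(0)=0$ such that $r(n)/\sqrt n$ is nondecreasing and at least $1$, and $r(n)/n$ is nonincreasing. Put

$$\beta(m)=\sqrt N\,\frac{r(m)}m,\qquad\beta(0)=\infty.$$

An adviser is *active* if $\beta(m^t_\mu)\le1/V$, and *idle* otherwise. **An idle adviser always recommends the first action.**

**Definition 4.2 (Tolled Regrets).** Let $\kappa(e)=v(e)$ if $e$ is upward, and $\kappa(e)=-V(I_e)$ if $e$ is downward. If the adviser $\mu$ serving $e$ is active, let

$$g^t(e,d)=\Delta^t(e,d)+\beta(m_\mu^t)\,\kappa(e)\,p^t(\sigma_e).$$

If $\mu$ is idle, let $g^t(e,d)=0$. In both cases $|g^t(e,d)|\le2p^t(\sigma_e)$.

### 4.3 Regret Decomposition

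The next proposition is deterministic. It reduces all plans to descending ones.

**Proposition 4.3.** *Suppose that, at some time $T$,*
$$\sum_{t\le T}g^t(e,d)\le\sqrt{v(e)}\;r\big(n^T(\sigma_e)\big)\quad\text{for all } e \text{ and all } d\in\mathcal C(e).\tag{3}$$
*Then every history satisfies $G^T(\sigma)\le9DN^{3/2}\,r(n^T(\sigma))$.*

*Proof.* Write $n_e=n^T(\sigma_e)$. Let $B(e)$ be the maximum of $\sum_{t\le T}\Delta^t(e,d)$ over all continuations, and let $B^\downarrow(e)$ be the maximum over $\mathcal C(e)$.

**Step 1: descending continuations are nearly optimal.** We prove by induction from the bottom that

$$B(e)\le B^\downarrow(e)+\sqrt{v(e)}\,r(n_e).\tag{4}$$

Let $n=n_e$. If $n=0$, both sides vanish. Otherwise take any continuation $d$ of $e$. Let $F$ be its *first* upward departures after $e$, meaning those that follow no other upward departure after $e$. The plan $d'$ of Lemma 4.2 is descending and reaches every $\sigma_f$. So Lemma 4.1 gives $|F|\le w(e)$, and

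$$\sum_{t\le T}\Delta^t(e,d)\le B^\downarrow(e)+\sum_{f\in F}B(f).$$

Fix $f\in F$. Since $f$ is upward, $\sigma_f$ does not end with a first action. Its adviser is therefore active whenever $\sigma_f$ occurs. That adviser is $e$ or follows $e$, so its mass never exceeds $n$, and its toll rate is at least $\beta(n)$. Hence (3) gives

$$B^\downarrow(f)\le\sqrt{v(f)}\,r(n_f)-\beta(n)\,v(f)\,n_f.$$

Now apply (4) to $f$ and use $r(n_f)\le r(n)\sqrt{n_f/n}$. With $z=\sqrt{v(f)n_f/n}$, we obtain

$$B(f)\le r(n)\big(2z-\sqrt N z^2\big)\le r(n)/\sqrt N.$$

The sum over $F$ is at most $w(e)r(n)/\sqrt N\le\sqrt{v(e)}\,r(n)$. This proves (4).

**Step 2: the tolls cost little.** Fix $\sigma$, served by $\mu$, with $n=n^T(\sigma)>0$. Take any plan $d$ started at $\sigma$, and let $F$ now be its first departures of either kind. Their histories are reached from $\sigma$ by obeying. So they are all served by $\mu$, they correspond to distinct sequences, and $|F|\le N$.

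Let $d^*$ make the same first departures and follow each $f$ with a continuation $d_f\in\mathcal C(f)$ attaining $B^\downarrow(f)$. By Lemma 4.2 and (4),

$$\sum_{t\le T}\Delta^t(\sigma,d)\le\sum_{t\le T}\Delta^t(\sigma,d^*)+\sum_{f\in F}\sqrt{v(f)}\,r(n).$$

If $\mu$ is idle at timestep $t$, then $\Delta^t(\sigma,d^*)\le p^t(\sigma)$ and $V\beta(m^t_\mu)>1$.

Suppose instead that $\mu$ is active. The members of $F$ whose histories occur at timestep $t$ lie in disjoint subtrees, since otherwise one would follow another. Their values $V(I_f)$ thus sum to at most $V$.

In both cases,

$$\Delta^t(\sigma,d^*)\le\sum_{f\in F}g^t(f,d_f)+p^t(\sigma)\min\{1,V\beta(m^t_\mu)\}.$$

Write $n_t=n^t(\sigma)$, and consider a timestep with $p^t(\sigma)>0$. If $n_{t-1}\ge1$, then $m_\mu^t\ge n_{t-1}\ge n_t/2$. If $n_{t-1}<1$, then $1<\sqrt{2/n_t}$. Either way, the assumptions on $r$ give

$$\min\{1,V\beta(m^t_\mu)\}\le V\sqrt N\,\frac{r(n)}{\sqrt n}\sqrt{\frac2{n_t}}.$$

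Since $\sum_t(n_t-n_{t-1})/\sqrt{n_t}\le2\sqrt n$, it follows that

$$\sum_{t\le T}p^t(\sigma)\min\{1,V\beta(m^t_\mu)\}\le2\sqrt2\,V\sqrt N\,r(n).\tag{5}$$

Applying (3) to each $d_f$, we conclude that

$$G^T(\sigma)\le\big(2N\sqrt{2N}+4\sqrt2\,DN^{3/2}\big)r(n)\le9DN^{3/2}r(n).\qquad∎$$

## 5 Main Procedure

Fix $\delta\in(0,1)$ and set

$$L(n)=\ln(N/\delta)+2\ln\big(2+\ln(1+n)\big),\qquad r(n)=9\sqrt{nL(n)}.$$

The function $L$ is concave, increasing and larger than $1$, so $r$ meets the assumptions of Section 4.2.

### 5.1 Procedure

The *region* of an adviser $\mu=(\sigma,b)$ consists of the sequences strictly below $(I_\sigma,b)$. The region of the root consists of all sequences. Each sequence in the region corresponds to exactly one history served by $\mu$, namely the one that recommends the path to it within the region.

Let $X_\mu$ be the sequence-form polytope of the region. It consists of the vectors $x\ge0$ such that $\sum_ax(I,a)$ equals the weight of the parent sequence of $I$, or equals $1$ at the top of the region. Each adviser holds a point $x_\mu\in X_\mu$. An idle adviser holds the point that always picks the first action.

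**Drawing a strategy.** The player draws $s^t$ from the top down, at every infoset. On arriving at $I$, the recommendations already drawn at its ancestors determine the adviser $\mu$. She draws $a$ with probability proportional to $x_\mu(I,a)$, using fresh randomness.

**Weights.** For $k\ge1$, let $\eta_k=2^{-k-1}$. A timestep *counts* for $(e,k)$ if the adviser serving $e$ is active and has mass at least $2^k$. For $d\in\mathcal C(e)$, define

$$Z^T(e,d,k)=\exp\Big(\sum_{t\le T\text{ counting}}\big(\eta_kg^t(e,d)-4\eta_k^2\,p^t(\sigma_e)\big)\Big),$$

$$\lambda^t(e,d)=N^{-v(e)}\sum_{k:\ t\text{ counts for }(e,k)}\frac{\eta_k\,Z^{t-1}(e,d,k)}{k(k+1)}.$$

**Choosing $x_\mu$.** The advisers are processed from the bottom up. Let $\mu$ be active, and let $e=(\sigma,b)$ be served by $\mu$, with $I=I_\sigma$ and $a=a_\sigma$.

Let $y_{e,d}$ be the vector giving, conditional on $\sigma$ occurring, the probability that "play $b$ at $I$, then follow $d$" selects each sequence at or below $I$ together with the path to it from $I$. This vector depends only on the adviser $e$ and those that follow it. Define

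$$M_{e,d}\,x=x(I,a)\,y_{e,d}-x|_{(I,a)},$$

where $x|_{(I,a)}$ keeps only the coordinates at or below $(I,a)$. The adviser chooses $x_\mu\in X_\mu$ with

$$\sum_{e\text{ served by }\mu}\ \sum_{d\in\mathcal C(e)}\lambda^t(e,d)\,M_{e,d}\,x_\mu=0.\tag{6}$$

Each map $x\mapsto x+M_{e,d}x$ sends $X_\mu$ into itself. Their $\lambda$-weighted average therefore has a fixed point by Brouwer's theorem, and this point solves (6).

### 5.2 Proof of Convergence

**Theorem 5.1.** *Suppose a player follows the procedure against arbitrary opponents. With probability at least $1-\delta$, simultaneously for all $T$ and all histories $\sigma$,*
$$G^T(\sigma)\le81\,DN^{3/2}\sqrt{n\,L(n)},\qquad\text{where } n=n^T(\sigma).$$
*Moreover, $G^T(\sigma)/T\to0$ almost surely. If all players follow the procedure, the distance from $h^T$ to the set of forgiving correlated equilibria tends to zero almost surely.*

Let $\mathbb E_t$ denote expectation given the past and the opponents' strategies at timestep $t$. We first show that the tolls act like a change of payoffs, to which the fixed point is indifferent.

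**Lemma 5.2.** *At every timestep, $\mathbb E_t\sum_{e,d}\lambda^t(e,d)\,g^t(e,d)\le0$.*

*Proof.* It suffices to treat the departures served by one active adviser $\mu$. If $\mu$ is not the root, condition on $\sigma_\mu$ occurring, since otherwise all their terms vanish.

For any real vector $c$ indexed by sequences, let $\Delta_c(e,d)$ be the gain computed from (1) with $c$ in place of $\ell^t$. The history corresponding to a sequence $(I,a)$ in the region occurs with probability $x_\mu(I,a)$. Hence $\mathbb E_t\Delta_c(e,d)=\langle c,M_{e,d}x_\mu\rangle$. By (6),

$$\mathbb E_t\sum_{e,d}\lambda^t(e,d)\,\Delta_c(e,d)=0\quad\text{for every } c.\tag{7}$$

Define a penalty vector by

$$q(I,a)=p^t(I)H(I,a),\qquad H(I,a)=\sum_{b\text{ precedes }a}V(I,b).$$

We claim that any strategy playing $a$ at $I$ accumulates from $I$ onward a penalty in the interval

$$p^t(I)\cdot\big[H(I,a),\ H(I,a)+V(I,a)-v(I,a)\big].$$

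The upper endpoint is at most $p^t(I)V(I)$. So by induction and (2), the later penalties total at most

$$\sum_{I'\in Succ(I,a)}p^t(I')V(I')\le p^t(I)\big(V(I,a)-v(I,a)\big),$$

which proves the claim.

If $b$ precedes $a$, then $H(I,a)\ge H(I,b)+V(I,b)$. An upward departure to $b$ thus lowers the penalty by at least $p^t(I)v(I,b)$, whatever follows it. Any departure raises the penalty by at most $p^t(I)V(I)$. In both cases $\Delta_{-q}(e,d)\ge\kappa(e)p^t(\sigma_e)$.

It follows that $g^t(e,d)\le\Delta_c(e,d)$ for $c=\ell^t-\beta(m_\mu^t)\,q$. Now apply (7). ∎

*Proof of Theorem 5.1.* Consider the potential

$$\Psi^t=\sum_{e,d,k}\frac{N^{-v(e)}}{k(k+1)}\,Z^t(e,d,k).$$

Lemma 4.1 gives $\Psi^0\le1$. For $z=\eta_kg^t(e,d)$ we have $|z|\le1/2$ and $z^2\le4\eta_k^2p^t(\sigma_e)$. The inequality $\exp(z-z^2)\le1+z$ then yields

$$\Psi^t-\Psi^{t-1}\le\sum_{e,d}\lambda^t(e,d)\,g^t(e,d).$$

By Lemma 5.2, $\Psi$ is a nonnegative supermartingale. By Ville's inequality, $\sup_t\Psi^t\le1/\delta$ with probability at least $1-\delta$. We verify (3) on this event.

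Fix $T$, $e$ and $d$. Put $n=n^T(\sigma_e)$ and $\Lambda=v(e)L(n)\ge2$. If $n\le\Lambda$, then $\sum_tg^t\le2n\le2\sqrt{n\Lambda}$.

Otherwise choose $k\ge1$ with $\sqrt{n/\Lambda}\le2^k<2\sqrt{n/\Lambda}$. Then $k+1\le2+\ln(1+n)$, so

$$\ln Z^T(e,d,k)\le\ln\big(N^{v(e)}k(k+1)/\delta\big)\le\Lambda.$$

The counting timesteps therefore contribute at most $4\eta_kn+\Lambda/\eta_k\le6\sqrt{n\Lambda}$ to $\sum_tg^t$.

In every other active timestep, the adviser has mass below $2^k$. These timesteps contain at most $2^k+1$ visits to $\sigma_e$, and contribute at most

$$2(2^k+1)\le3\cdot2^k\le3\sqrt{n\Lambda}.$$

The total is at most $9\sqrt{n\Lambda}=\sqrt{v(e)}\,r(n)$, which is (3). Proposition 4.3 gives the stated bound.

It remains to prove almost sure convergence. Almost surely $\sup_t\Psi^t$ is finite, so the calculation above gives $\sum_{t\le T}g^t(e,d)\le O(\sqrt{T\log\log T})$, with a random constant. Take $d$ to be obedience, which is descending. By (5), tolls and idle timesteps account for at most $O(r(T))$. So the positive part of the total gain of each one-shot departure is $o(T)$. By repeated use of Lemma 4.2, the gain of any plan is the sum of the one-shot gains of its departures. There are finitely many departures, so $G^T(\sigma)=o(T)$. ∎

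### 5.3 Time and Memory Usage

There can be exponentially many advisers and continuations, but neither has to be enumerated. We count arithmetic operations on real numbers, including exponentials, logarithms and square roots.

**Proposition 5.3.** *Timestep $t$ takes $\mathrm{poly}(N,\log t)$ operations, and the procedure stores $t\cdot\mathrm{poly}(N,\log t)$ numbers.*

*Proof.* We first bound the number of histories reached by *some* member of $\mathcal C(e)$. If $b$ is the $j$-th action at $J$, a descending plan can play it on only $j$ recommendations, and $j\le w(J)/w(J,b)$. These ratios telescope along a path to at most $N$. Each infoset $I$ thus has at most $N|A(I)|$ such histories, for a total of at most $N^2$.

For each $e$ and $k$, and for each such history $\tau$ and action $c$, store the sum $C(\tau,c)$ of $\chi^t(\tau)\ell^t(I_\tau,c)$ over counting timesteps. Up to a stored factor independent of $d$,

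$$Z(e,d,k)=\prod_{\tau\text{ reached by }d}\exp\big(\eta_kC(\tau,d(\tau))\big).$$

The sum over $d$ is therefore computed by the recursion

$$P(\tau)=\sum_{c}\exp\big(\eta_kC(\tau,c)\big)\prod_{\tau'\text{ child of }(\tau,c)}P(\tau'),$$

where $c$ ranges over $a_\tau$ and the later actions. If $d$ is drawn with probability proportional to $Z$, it picks $c$ at a reached history $\tau$ with probability equal to that summand divided by $P(\tau)$. A forward pass that multiplies these probabilities by the advisers' recommendation probabilities computes $\sum_dZ(e,d,k)\,y_{e,d}$.

An adviser serves at most $N^2$ departures and uses at most $\log_2t$ values of $k$. So the coefficients of (6) take polynomial time. Equation (6) asks for a fixed point of a convex combination of trigger deviations on a sequence-form polytope. Farina et al. (2022) compute such a fixed point in time polynomial in the size of the tree, by a top-down pass.

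Finally, the data of a non-root adviser $\mu$, and of all advisers following it, change only when $\sigma_\mu$ occurs. At each timestep this happens for at most one adviser per sequence. We update these advisers and the root from the bottom up, and keep all other points $x_\mu$. An adviser whose history has never occurred is idle and needs no storage. ∎

### 5.4 Consequences and a Lower Bound

Since $n^T(\sigma)\le T$, Theorem 5.1 and a union bound over players give the following.

**Corollary 5.4.** *Suppose all players follow the procedure, and let $N$ and $D$ bound the parameters of each. With high probability, $\Gamma(h^T)\le\varepsilon$ for all $T\ge\tilde O(D^2N^3/\varepsilon^2)$. The number of players enters only through a logarithm.*

The conditional form of the theorem also controls sums over histories. Let $K=81DN^{3/2}\sqrt{L(T)}$. The histories at an infoset $I$ have at most $T$ visits in total, and $G^T(\sigma)\le\min\{n^T(\sigma),K\sqrt{n^T(\sigma)}\}$. For $1<\alpha\le2$, this gives $G^T(\sigma)^\alpha\le K^{2\alpha-2}n^T(\sigma)$, and hence

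$$\frac1T\Big(\sum_{\sigma\text{ at }I}G^T(\sigma)^\alpha\Big)^{1/\alpha}\le\Big(\frac{K^2}T\Big)^{1-1/\alpha}.$$

Convergence is therefore polynomial in the $\ell_\alpha$ norm for every fixed $\alpha>1$. The case $\alpha=1$ is the measure of B. H. Zhang and Sandholm (2024). There, Cauchy–Schwarz gives the bound $K\sqrt{W_I/T}$, where $W_I$ is the number of histories that have occurred at $I$.

The square root in Theorem 5.1 cannot be improved.

**Proposition 5.5.** *For every $m$ and every multiple $T$ of $m$, there are a game with $N=2m+1$ and $D=2$ and an opponent against whom every procedure has $\mathbb E\max_\sigma G^T(\sigma)\ge\sqrt{mT/8}$.*

*Proof.* The player first makes a forced move. The opponent then sends her to one of $m$ binary infosets, and secretly chooses which action pays $1$ and which pays $0$. He cycles through the infosets and chooses the paying action by a fair coin.

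Her expected total payoff is $T/2$. By Khintchine's inequality, a sum of $j$ random signs has expected absolute value at least $\sqrt{j/2}$. So at each infoset, the better action in hindsight has expected advantage at least $\frac12\sqrt{T/(2m)}$. A single plan started at the forced move collects all $m$ advantages. ∎

## 6 Payoff-Only Variation

Now suppose the player sees only the infosets she actually reaches and her realized payoff. Regret is still measured as in Definition 3.1, for the strategies she plays. To keep her off-path advice accurate, she must sometimes leave the path.

### 6.1 Procedure

Fix a horizon $T$ and set

$$\gamma=\min\Big\{1,\big(D^2N^5L(T)/T\big)^{1/3}\Big\},\qquad r(n)=18N\sqrt{nL(n)/\gamma}.$$

Replace $p^t$ by the constant $1$. This satisfies (2) and makes all masses and tolls known to the player.

At each timestep she draws $s^t$ as before. With probability $1-\gamma$ she plays it. Otherwise she *probes*: she picks a uniformly random sequence $(I,a)$ and plays any strategy leading to it. If $(I,a)$ turns out to be her last move, she records her payoff as $\tilde\ell^t(I,a)$. All other entries of $\tilde\ell^t$ are zero.

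Let $\xi^t$ indicate a probe. In active timesteps, define

$$\tilde g^t(e,d)=\xi^t\Big(\Delta_{\tilde\ell^t}(e,d)+\frac{\beta(m_\mu^t)\kappa(e)\chi^t(\sigma_e)}N\Big),\qquad\tilde p^t(\sigma_e)=\xi^t\chi^t(\sigma_e).$$

She uses these in place of $g^t$ and $p^t(\sigma_e)$ in the definition of $Z$. The rest of the procedure, including its cost, is unchanged.

### 6.2 Convergence Results

**Theorem 6.1.** *Against arbitrary opponents, with probability at least $1-3\delta$, the strategies played satisfy*
$$G^{T'}(\sigma)\le168\,\big(D^2N^5L(T)\big)^{1/3}\,T^{2/3}\quad\text{for all } \sigma \text{ and all } T'\le T.$$

*Proof.* The claim is trivial if $\gamma=1$, so assume $\gamma<1$. We first bound the regret of the drawn strategies $s^t$.

We have $|\tilde g^t|\le2\tilde p^t$. Conditional also on $s^t$, the means of $\tilde g^t$ and $\tilde p^t$ are $(\gamma/N)g^t$ and $\gamma\chi^t$. Lemma 5.2 holds for any nonnegative weights satisfying (6). So $\Psi$ is again a supermartingale.

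Fix $(e,d,k)$ and write $\eta=\eta_k$. In a counting timestep, let $Y^t=-\eta\tilde g^t+4\eta^2\tilde p^t$. Then $|Y^t|\le3\eta\tilde p^t\le1$. From $\exp(Y)\le1+Y+Y^2$ we get

$$\mathbb E_t\big[\exp(Y^t)\mid s^t\big]\le\exp\big(-\eta\gamma g^t/N+13\eta^2\gamma\chi^t\big).$$

Thus

$$Z'=\exp\sum_{t\text{ counting}}\big(Y^t+\eta\gamma g^t/N-13\eta^2\gamma\chi^t\big)$$

is a supermartingale. Mix these with the same weights as in $\Psi$. With probability at least $1-2\delta$, both mixtures stay at most $1/\delta$ forever.

Let $n$ be the number of occurrences of $\sigma_e$ so far, and let $\Lambda=v(e)L(n)$. If $\gamma n\le\Lambda$, then $\sum_tg^t\le2n\le2\sqrt{n\Lambda/\gamma}$.

Otherwise choose $k$ with $\sqrt{\gamma n/\Lambda}\le2^k<2\sqrt{\gamma n/\Lambda}$. As before, $\ln Z$ and $\ln Z'$ are both at most $\Lambda$. Since $\sum_tY^t=-\ln Z$,

$$\sum_{t\text{ counting}}g^t\le13N\eta n+\frac{2N\Lambda}{\gamma\eta}\le14.5\,N\sqrt{n\Lambda/\gamma}.$$

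The other timesteps add at most $3\cdot2^k\le3\sqrt{n\Lambda}$. So (3) holds at all times. By Proposition 4.3, the drawn strategies have regret at most

$$162\,DN^{5/2}\sqrt{TL(T)/\gamma}=162\,\gamma T.$$

The number $Q$ of probes satisfies $\mathbb E\exp(Q)\le\exp(2\gamma T)$. With probability at least $1-\delta$, we therefore have $Q\le2\gamma T+\ln(1/\delta)\le3\gamma T$. Each probe changes the gain of a plan by at most $2$, which gives a total of $168\gamma T$. ∎

The horizon need not be known. Run epochs of length $2^j$ with $\delta=4^{-j}$. Regret is subadditive across epochs, so the Borel–Cantelli lemma gives the rate $\tilde O(T^{-1/3})$ almost surely.

### 6.3 Lower Bound

The slower rate is unavoidable even without opponents. The argument is the revealing-action argument from partial monitoring (Cesa-Bianchi, Lugosi and Stoltz, 2006).

**Proposition 6.2.** *For every payoff-only procedure and every $T$, there is a one-player game with chance moves and $N=4$ in which $\mathbb E\,\Gamma(h^T)\ge T^{-1/3}/16$.*

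*Proof.* The player first chooses *out*, which pays $1$, or *in*. After *in* she chooses between two actions with Bernoulli payoffs of means $\frac12+\theta$ and $\frac12-\theta$, where $\theta=T^{-1/3}/4$. Consider the two games that differ in which action is better.

Let $Q$ count the timesteps at which she plays *in*. Let $J$ count those at which her strategy specifies the worse action, whether or not she reaches it. Switching from *in* to *out* gains at least $Q/4$. Two histories end with the worse action, and correcting the more frequent one gains at least $\theta J$.

If $\mathbb EQ\ge1/(32\theta^2)$ in the first game, the expected regret there is at least $T^{2/3}/8$.

Otherwise, use the fact that each play of *in* contributes at most $16\theta^2$ to the relative entropy between the laws of the transcript in the two games. This relative entropy is then at most $1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. The two expectations of $J$ therefore sum to at least $T/2$. In one of the games, the expected regret is at least $\theta T/4=T^{2/3}/16$. ∎
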